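\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\dcv}{\stackrel{\mathcal D}{\longrightarrow}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1.}}

\begin{document}

\title{\bf A Short Proof for Profile-Kernel Likelihood Inference in Diverging Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
Lam and Fan showed that, in the generalized varying coefficient partially linear model with a growing number of parameters, the profile-kernel estimator exists and is asymptotically normal, and the likelihood ratio statistic has a chi-square limit. We derive all three results from one linear expansion of the profile score, for the same dimensions and bandwidths. After a change of variables the dimension disappears from this expansion, and its proof reduces to Taylor's formula, a variance calculation and Bernstein's inequality. Uniform rates for kernel estimators, empirical process theory and higher derivatives of the profile likelihood are not needed.
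\end{quotation}

{\em Short Title}: Profile-kernel inference simplified.

{\em AMS 2000 subject classifications}. Primary 62G08; secondary 62J12, 62F12.

{\em Key words and phrases}. Profile likelihood, varying coefficients, diverging dimension, degenerate $U$-statistics, Wilks phenomenon.

\section{Introduction}

Regression studies often combine a few effects of unknown shape with many linear ones. The generalized varying coefficient partially linear model (GVCPLM) is designed for this situation. It relates the conditional mean $\mu$ of a response $Y$ to covariates $U\in\mathbb R$, $\X\in\mathbb R^q$ and $\Z\in\mathbb R^{p_n}$ by
\begin{equation}\label{model}
g\{\mu(U,\X,\Z)\}=\X^T\ba(U)+\Z^T\bb ,
\end{equation}
with a known link $g$. The profile-kernel method fits $\ba(\cdot)$ by local polynomials for each $\bb$ and then maximizes over $\bb$. The main theorem of Lam and Fan \cite{LF} says that the resulting estimator is asymptotically normal when $p_n^5/n\to0$, with no undersmoothing. This paper gives a short proof of that theorem.

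\subsection{A motivating example}

Take the partially linear model $Y=\alpha(U)+\Z^T\bb+\varepsilon$, fitted by least squares (\cite{Rob}; \cite{Spe}). At the true parameter the profile score is
$$\sum_{i=1}^n(\varepsilon_i-e_i)(\tilde\Z_i-\mathbf f_i),\qquad \tilde\Z_i=\Z_i-E(\Z_i|U_i),$$
where $e_i$ and $\mathbf f_i$ are the smoothing errors for $\alpha(U_i)$ and $E(\Z_i|U_i)$. Suppose these errors have size $\delta$ in mean square. Then the average of $e_i\mathbf f_i$ is of order $\delta^2$. In the cross terms $\varepsilon_i\mathbf f_i$ and $e_i\tilde\Z_i$, a kernel average is multiplied by a variable with mean zero given $U_i$. A variance calculation shows that their averages are also of order $\delta^2$.

We shall see that the same calculation proves the general theorem, although the local fit in (\ref{model}) has no closed form, is nonlinear in $\bb$, and involves a growing number of covariates.

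\subsection{Goals of the paper}

For fixed dimension, kernel profile estimators are treated in \cite{SW}, \cite{SS}, \cite{FH} and \cite{VKC}. For growing dimension, Andresen and Spokoiny \cite{AS} study estimators that maximize a single criterion over all parameters, which the profile-kernel estimator does not do. The only earlier proof we know for the present problem is that of \cite{LF}. It obtains uniform rates for the local fit and four of its derivatives in $\bb$, using the convexity lemma and the Mack--Silverman theorem. It then applies the Jain--Marcus central limit theorem to a class of smooth functions, and finally bounds the second and third derivatives of the profile likelihood.

Our aim is to dispense with these steps. We subtract from $\Z$ its weighted regression on $\X$ given $U$, and divide by $\sqrt{p_n}$. The new covariate is bounded in Euclidean norm, so no later bound involves the dimension. We then treat the displacement of the parameter as one more error of size $\delta$, like the bias and noise of the smoother, and expand everything once with remainder $\delta^2$. The parameter enters the retained terms linearly, so uniformity in $\bb$ is immediate. The local fit is used only at the design points, and its rate is needed only in mean square.

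Several ingredients come from earlier work. The orthogonality property of the least favorable curve is due to Severini and Wong \cite{SW} and is central in \cite{LF} as well. Linearizing a kernel estimator and bounding the resulting $U$-statistic is a standard technique (\cite{NM}, Section 8), applied to doubly robust moments in \cite{RF}. Deducing both normality and the Wilks phenomenon from a linear approximation of the gradient is the approach of \cite{AS}. Our deterministic treatment of the local fit is in the spirit of \cite{Kuc}.

Section \ref{sec:prop} defines the estimator and states the results. Section \ref{sec:proof} contains the conditions and the proofs. The sandwich formula and the algorithms of \cite{LF} are not considered here.

\section{Properties of profile likelihood inference}\label{sec:prop}

We observe independent copies $D_1,\dots,D_n$ of $D=(Y,U,\X,\Z)$, whose law may depend on $n$. Model (\ref{model}) holds with true values $\ba_0$ and $\bb_0$, and $\mathrm{Var}(Y|U,\X,\Z)=V(\mu)$ for a known function $V$. The quasi-likelihood is $Q(\mu,y)=\int_\mu^y(s-y)/V(s)\,ds$.

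Fix a degree $p$, a kernel $K$ and a bandwidth $h$, and put $K_h(\cdot)=K(\cdot/h)/h$. Given $\bb$ and $u$, let $\hat P$ maximize
\begin{equation}\label{local}
\frac1n\sum_{j=1}^nQ\{g^{-1}(\X_j^TP(U_j)+\Z_j^T\bb),Y_j\}K_h(U_j-u)
\end{equation}
over $\mathbb R^q$-valued polynomials $P$ of degree at most $p$, and set $\hat\ba_{\bb}(u)=\hat P(u)$. The profile-kernel likelihood is
$$\hat Q_n(\bb)=\sum_{i=1}^nQ\{g^{-1}(\X_i^T\hat\ba_{\bb}(U_i)+\Z_i^T\bb),Y_i\}.$$
The least favorable curve $\ba_{\bb}(u)$ is the maximizer over $\eta\in\mathbb R^q$ of $E[Q\{g^{-1}(\X^T\eta+\Z^T\bb),Y\}|U=u]$. Let $Q_{ni}(\bb)$ be the $i$th summand of $\hat Q_n(\bb)$ with $\ba_{\bb}$ in place of $\hat\ba_{\bb}$, and define
$$\Phi_n=\frac1n\sum_{i=1}^n\nabla Q_{ni}(\bb_0),\qquad I_n=E\{\nabla Q_{n1}(\bb_0)\nabla Q_{n1}(\bb_0)^T\}.$$
As in the proofs of \cite{LF}, the parameter space is taken to contain $\{\|\bb-\bb_0\|\le C\sqrt{p_n/n}\}$ for every $C$ and all large $n$, so its boundary plays no role.

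\subsection{Consistency and asymptotic normality}

Conditions (A)--(G) are listed in Section \ref{sec:proof}, where they are also compared with the wording in \cite{LF}. Theorems \ref{t1}--\ref{t3} carry the same numbers as in that paper.

\begin{theorem}\label{t1} \emph{(Existence).} Let (A)--(G) hold, $p_n^4/n\to0$, and $h\asymp n^{-a}$ with $1/(4(p+1))\le a<1/2$. With probability tending to one $\hat Q_n$ has a local maximizer $\hat\bb$, and $\|\hat\bb-\bb_0\|=O_P(\sqrt{p_n/n})$. The same is true of the restriction of $\hat Q_n$ to a linear subspace containing $\bb_0$.
\end{theorem}

\begin{theorem}\label{t2} \emph{(Asymptotic normality).} Let (A)--(G) hold, $p_n^5/n\to0$, and $h\asymp n^{-a}$ with $3/(10(p+1))\le a\le2/5$. Let $\hat\bb$ be any local maximizer of $\hat Q_n$ with the rate in Theorem \ref{t1}. If $l$ is fixed and the $l\times p_n$ matrices $A_n$ satisfy $A_nA_n^T\to G$, then
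$$\sqrt n\,A_nI_n^{1/2}(\hat\bb-\bb_0)\dcv N(0,G).$$
\end{theorem}

These are the bandwidth ranges of \cite{LF}, with three endpoints added. Both contain the usual choice $a=1/(2p+3)$.

\subsection{Profile likelihood ratio test}

Consider $H_0:A_n\bb_0=0$, where $A_n$ has $l$ orthonormal rows and $l$ is fixed. As in the proof in \cite{LF}, the maximized likelihoods are evaluated at local maximizers with the rate in Theorem \ref{t1}. Denote the unrestricted one by $\hat\bb$ and the one subject to $A_n\bb=0$ by $\tilde\bb$, and put $T_n=2\{\hat Q_n(\hat\bb)-\hat Q_n(\tilde\bb)\}$.

\begin{theorem}\label{t3} \emph{(Wilks phenomenon).} If $H_0$ and the assumptions of Theorem \ref{t2} hold, then $T_n\dcv\chi^2_l$.
\end{theorem}

\subsection{Expansion of the profile score}

All three theorems follow from the next one, which places no restriction on $p_n$.

\begin{theorem}\label{t4} Let (A) and (C)--(G) hold, and let $h\asymp n^{-a}$ with $0<a<1/2$. Suppose that $\delta=\delta_n\to0$ and $h^{p+1}+(nh)^{-1/2}=O(\delta)$. With probability tending to one, $\hat Q_n$ is well defined and continuously differentiable on $\mathcal B=\{\|\bb-\bb_0\|\le\delta/\sqrt{p_n}\}$. Moreover,
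\begin{equation}\label{main}
\sup_{\bb\in\mathcal B}\big\|n^{-1}\nabla\hat Q_n(\bb)-\Phi_n+I_n(\bb-\bb_0)\big\|=O_P(\sqrt{p_n}\,\delta^2).
\end{equation}
\end{theorem}

We use $\delta=n^{-1/4}$ for Theorem \ref{t1} and $\delta=n^{-3/10}$ for Theorems \ref{t2} and \ref{t3}. These two choices account for all the exponents above.

\section{Technical proofs}\label{sec:proof}

For a vector, matrix or higher array, $\|\cdot\|$ is the square root of the sum of squared entries. The norm of a product is at most the product of the norms, whatever the dimensions. Order symbols refer to this norm. Positive constants $c$, $C$, $s_0$ and those implied by $O(\cdot)$ are nonrandom and do not depend on $n$, $u$ or $\bb$. Throughout, $n$ is large. Set
$$m=\X^T\ba_0(U)+\Z^T\bb_0,\qquad L(s)=Q\{g^{-1}(m+s),Y\},\qquad \varepsilon=L'(0),\qquad w=-L''(0).$$
A subscript $i$ means evaluation at $D_i$.

\medskip\noindent{\bf Regularity Conditions:}
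\begin{itemize}
\item[(A)] Every coordinate of $\X$ and $\Z$ is bounded by $C$.
\item[(B)] The eigenvalues of $I_n$ lie in $[c,C]$, and $E\|\nabla Q_{n1}(\bb_0)\|^4=O(p_n^2)$.
\item[(C)] $L$ has four continuous derivatives on $[-s_0,s_0]$, and $E(M^2|U)\le C$, where
$$M=1+\max_{1\le k\le4}\ \sup_{|s|\le s_0}|L^{(k)}(s)|.$$
\item[(D)] $L$ is concave on $\mathbb R$, and the eigenvalues of $\Sigma(u)=E(w\X\X^T|U=u)$ are at least $c$.
\item[(E)] The $p_n\times q$ derivative $\Gamma(u)=\partial\ba_{\bb}(u)^T/\partial\bb$ exists at $\bb_0$. The entries of $\ba_0(u)$ and $\Gamma(u)$ have $(p+1)$th derivatives in $u$ bounded by $C$.
\item[(F)] The support $\Omega$ of $U$ is a compact interval, or a finite union of nondegenerate ones. On $\Omega$ the density $f_U$ lies in $[c,C]$.
\item[(G)] $K$ is a symmetric probability density, bounded and compactly supported.
\end{itemize}

These are the conditions of \cite{LF}, which are imposed there uniformly in $u$, written in the form in which its proofs use them. Four points are made explicit.

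First, the bandwidth is written there as $h=O(n^{-a})$, but both bounds in $h\asymp n^{-a}$ are used. Second, Condition (C) there bounds second moments of derivatives of the quasi-likelihood up to order five, and is applied conditionally on $U$ at intermediate values of the predictor. Bounds $E\{L^{(k)}(s)^2|U\}\le C$ for $1\le k\le5$ and $|s|\le s_0$ imply our (C), because $\sup|L^{(k)}|\le|L^{(k)}(0)|+\int_{-s_0}^{s_0}|L^{(k+1)}|$. In the linear, logistic and Poisson models with bounded $m$, (C) is automatic, since $M\le C(1+|Y|)$. Third, Condition (E) there mentions three derivatives, which suits local linear fitting. For general $p$, Lemma 1 there uses a bias of order $h^{p+1}$ for the curve and its derivatives in $\bb$. Our (E) asks for the corresponding smoothness only at $\bb_0$ and only up to the first derivative. Fourth, (F) specifies the shape of the compact support, so that the local design does not degenerate. We do not use the eighth moment of the score or the smoothness of $f_U$ assumed in \cite{LF}.

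\medskip
Define $\W=p_n^{-1/2}\{\Z+\Gamma(U)\X\}$, so that $\nabla Q_{ni}(\bb_0)=\sqrt{p_n}\,\varepsilon_i\W_i$. Since $\partial Q/\partial\mu=(y-\mu)/V(\mu)$, we have $E(\varepsilon|U,\X,\Z)=0$ and $E(\varepsilon^2-w|U,\X,\Z)=0$. Hence
\begin{equation}\label{info}
\Phi_n=\frac{\sqrt{p_n}}n\sum_{i=1}^n\varepsilon_i\W_i,\qquad I_n=p_nE(w\W\W^T).
\end{equation}
For $\bb$ near $\bb_0$ the least favorable curve solves
$$E\big[L'\big(\X^T\{\ba_{\bb}(u)-\ba_0(u)\}+\Z^T(\bb-\bb_0)\big)\X\,\big|\,U=u\big]=0.$$
Evaluating and differentiating this at $\bb_0$, as (A) and (C) permit, gives
\begin{equation}\label{orth}
E(\varepsilon\X|U)=0,\qquad E(w\X\W^T|U)=0 .
\end{equation}
Thus $\Gamma(u)=-E(w\Z\X^T|U=u)\Sigma(u)^{-1}$ has bounded entries, and $\|\W\|\le C$.

We need two lemmas, both under the assumptions of Theorem \ref{t4}. The first concerns kernel averages. After rescaling $h$, we may assume that $K$ vanishes outside $[-1,1]$. Call an array-valued function $\zeta(u,D)$ \emph{dominated} if $\|\zeta(u,D)\|\le CM$ whenever $|U-u|\le h$. The function and its dimensions may depend on $n$. For $u\in\Omega$ put
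$$S_u\zeta=\frac1n\sum_{j=1}^nK_h(U_j-u)\zeta(u,D_j),\qquad \bar S_u\zeta=E\{K_h(U-u)\zeta(u,D)\}.$$

\begin{lemma}\label{l1} Let $\zeta$ be dominated, and let $R_i$ be the value of $S_u\zeta-\bar S_u\zeta$ at $u=U_i$.
\begin{itemize}
\item[(i)] $n^{-1}\sum_iM_i\|R_i\|^2=O_P(\delta^2)$.
\item[(ii)] Suppose $\zeta$ is a matrix with $\bar S_u\zeta=O(\delta)$, and $\xi=\xi(D)$ is a conformable matrix with $\|\xi\|\le CM$ and $E(\xi|U)=0$. Then $n^{-1}\sum_i\xi_iS_{U_i}\zeta=O_P(\delta^2)$.
\item[(iii)] If $\zeta$ is scalar, then $\max_i|R_i|=o_P(1)$.
\end{itemize}
\end{lemma}

\pf{Lemma \ref{l1}} Write $R_i=n^{-1}\sum_j\psi_{ij}$, where $\psi_{ij}=K_h(U_j-U_i)\zeta(U_i,D_j)-\bar S_{U_i}\zeta$. Given $D_i$, the $\psi_{ij}$ with $j\ne i$ are independent and centered. By (C), (F) and (G),
$$E(\|\psi_{ij}\|^2|D_i)\le C/h\quad(j\ne i),\qquad \|\psi_{ii}\|\le CM_i/h .$$
Let $\tau=nh/\log^2n$. Since $a<1/2$, we have $\mathbb P(\max_iM_i>\tau)\le Cn/\tau^2\to0$. Consequently $\max_i\|\psi_{ii}\|/n=o_P(1)$. Also $n^{-1}\sum_iM_i\|\psi_{ii}\|/n=O_P(1/(nh))$ by Markov's inequality. As $1/(nh)=O(\delta^2)$, we may omit the term $j=i$ from $R_i$ in all three parts.

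(i) We now have $E(M_i\|R_i\|^2)\le C/(nh)$, and Markov's inequality applies.

(ii) The variables $\xi_i\bar S_{U_i}\zeta$ are independent and centered, so their average is $O_P(\delta n^{-1/2})=O_P(\delta^2)$. For $i\ne j$, the product $\xi_i\psi_{ij}$ has mean zero given $D_i$, and also given $D_j$. Two such products are therefore orthogonal unless they have the same unordered pair of indices, and
$$E\Big\|n^{-2}\sum_{i\ne j}\xi_i\psi_{ij}\Big\|^2\le2n^{-4}\sum_{i\ne j}E\|\xi_i\psi_{ij}\|^2\le\frac C{n^2h}=O(\delta^4).$$

(iii) Replace $\zeta$ by $\zeta1\{M\le\tau\}$. With probability tending to one this changes no $S_u\zeta$, and it changes $\bar S_u\zeta$ by at most $C/\tau$. Now $|\psi_{ij}|\le C\tau/h$. For fixed $x>0$, Bernstein's inequality gives
$$\mathbb P(|R_i|>x\,|\,D_i)\le2\exp\Big\{-\frac{nhx^2}{C(1+\tau x)}\Big\}\le2\exp(-c_x\log^2n)$$
with $c_x>0$. Summing over $i$ finishes the proof. $\square$

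\medskip
The second lemma expands the local fit. Let $\ba_0^u$ and $\Gamma^u$ be the Taylor polynomials of degree $p$ of $\ba_0$ and $\Gamma$ at $u$. In (\ref{local}) substitute
$$\bb=\bb_0+\frac t{\sqrt{p_n}},\qquad P(U)=\ba_0^u(U)+\frac{\Gamma^u(U)^Tt}{\sqrt{p_n}}+\sum_{k=0}^p\theta^{(k)}\Big(\frac{U-u}h\Big)^k .$$
For each $t$, the stacked vector $\theta=(\theta^{(0)},\dots,\theta^{(p)})\in\mathbb R^{q(p+1)}$ parametrizes all polynomials $P$ bijectively. With $y=(\theta,t)$, the criterion (\ref{local}) becomes
$$F(y)=S_u\{L(b_u+z_u^Ty)\},$$
where $z_u=(\phi_u,\W_u)$ and
\begin{gather*}
b_u=\X^T\{\ba_0^u(U)-\ba_0(U)\},\qquad \W_u=p_n^{-1/2}\{\Z+\Gamma^u(U)\X\},\\
\phi_u=\big(1,(U-u)/h,\dots,(U-u)^p/h^p\big)^T\otimes\X .
\end{gather*}
We suppress the dependence of $F$ on $u$, and denote its partial derivatives by subscripts.

For $|U-u|\le h$, Conditions (A) and (E) give $|b_u|+\|\W_u-\W\|=O(\delta)$ and $\|z_u\|\le C$. Thus $\nabla^kF(0)=S_u\{L^{(k)}(b_u)z_u^{\otimes k}\}$ is the kernel average of a dominated function for $k=1,2,3$. Define
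$$\rho=\rho(u)=\delta+\sum_{k=1}^3\|\nabla^kF(0)-E\nabla^kF(0)\|,\qquad \rho_i=\rho(U_i),$$
where expectations are taken with $u$ fixed. By Lemma \ref{l1}(i),
\begin{equation}\label{rho}
\frac1n\sum_{i=1}^nM_i\rho_i^2=O_P(\delta^2).
\end{equation}

Replacing $(b_u,\W_u)$ by $(0,\W)$ changes each of these expectations by $O(\delta)$. Hence
\begin{equation}\label{means}
EF_\theta(0)=O(\delta),\qquad EF_{\theta t}(0)=O(\delta),\qquad \lambda_{\min}(H)\ge c\ \text{ for }H=-EF_{\theta\theta}(0).
\end{equation}
The first two claims follow from (\ref{orth}). For the third, $\Omega$ contains $[u,u+h]$ or $[u-h,u]$, so by (D) and (F)
$$E\{K_h(U-u)w(\phi_u^T\theta)^2\}\ge c\min_{\pm}\int_{\pm v>0}K(v)\Big\|\sum_{k=0}^p\theta^{(k)}v^k\Big\|^2dv .$$
By (G), both integrals are fixed positive definite quadratic forms in $\theta$.

The expansion will involve the nonrandom linear map
$$J_u[y]=H^{-1}\bar S_u\{L'''(b_u)(z_u^Ty)\,\phi_u\W_u^T\},$$
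whose array of coefficients has norm $O(1)$, and the functions
$$\zeta_1=H^{-1}L'(b_u)\phi_u,\qquad \zeta_2=H^{-1}L''(b_u)\phi_u\W_u^T+J_u[\zeta_1,0].$$
Both are dominated and free of $t$. By (\ref{means}), $\bar S_u\zeta_1$ and $\bar S_u\zeta_2$ are $O(\delta)$.

\begin{lemma}\label{l2} Let $r>0$ be a sufficiently small constant. With probability tending to one, the following holds for all $u\in\{U_1,\dots,U_n\}$ and all $\|t\|\le\delta$. The function $F(\cdot,t)$ has a unique maximizer $\theta$, and $\|\theta\|<r$. This maximizer has a continuous derivative $\dot\theta=\partial\theta/\partial t^T$, and
$$\|\theta\|+\|\dot\theta\|=O(\rho),\qquad \theta=S_u\zeta_1+O(\rho^2),\qquad \dot\theta=S_u\zeta_2+J_u[0,t]+O(\rho^2).$$
\end{lemma}

\pf{Lemma \ref{l2}} Apply Lemma \ref{l1}(iii) to $S_uM$ and to the entries of $F_\theta(0)$ and $F_{\theta\theta}(0)$, whose number is fixed. Together with (\ref{means}), it shows that $F_\theta(0)=o_P(1)$ uniformly over the design points. It also shows that, with probability tending to one, $S_uM\le C$ and $\lambda_{\min}\{-F_{\theta\theta}(0)\}\ge c$ at all of them. We work on this event.

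Take $r$ so small that $|b_u+z_u^Ty|<s_0$ when $\|y\|\le2r$ and $|U-u|\le h$. On the ball $\|y\|\le2r$ we then have
\begin{equation}\label{deriv}
\|\nabla^kF(y)\|\le S_u\{M\|z_u\|^k\}\le C,\qquad k=1,\dots,4 .
\end{equation}
After decreasing $r$ and $c$, it follows that $\lambda_{\min}(-F_{\theta\theta})\ge c$ on that ball. So, for $\|\theta\|\le r$ and $\|t\|\le\delta$,
$$F(\theta,t)-F(0,t)\le\{\|F_\theta(0)\|+C\delta\}\|\theta\|-c\|\theta\|^2/2 .$$
With probability tending to one, the right side is negative on $\|\theta\|=r$ for all design points. The concave function $F(\cdot,t)$ then attains its maximum, and does so only in $\|\theta\|<r$, where it is strictly concave. The maximizer is thus unique, and the implicit function theorem makes it continuously differentiable in $t$.

By (\ref{means}) and the definition of $\rho$,
\begin{equation}\label{atzero}
F_\theta(0)=O(\rho),\qquad F_{\theta t}(0)=O(\rho),\qquad F_{\theta\theta}(0)=-H+O(\rho).
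\end{equation}
At the maximizer $F(\theta,t)-F(0,t)\ge0$, so the preceding inequality gives $y=(\theta,t)=O(\rho)$. Taylor's formula with (\ref{deriv}) and (\ref{atzero}) now yields
$$0=F_\theta(y)=F_\theta(0)-H\theta+O(\rho^2),$$
which is the expansion of $\theta$.

Differentiating $F_\theta(y)=0$ in $t$ gives $-F_{\theta\theta}(y)\dot\theta=F_{\theta t}(y)$. Here $F_{\theta t}(y)=O(\rho)$ and $\lambda_{\min}\{-F_{\theta\theta}(y)\}\ge c$, so $\dot\theta=O(\rho)$. Since $-F_{\theta\theta}(y)=H+O(\rho)$, we get
$$\dot\theta=H^{-1}F_{\theta t}(y)+O(\rho^2)=H^{-1}F_{\theta t}(0)+J_u[\theta,t]+O(\rho^2).$$
The last step is Taylor's formula, with $\nabla^3F(0)$ replaced by its mean at a cost $O(\rho\|y\|)$. Inserting the expansion of $\theta$ into $J_u[\theta,t]$ gives that of $\dot\theta$. $\square$

\pf{Theorem \ref{t4}} Work on the event of Lemma \ref{l2}, and let $\theta_i=\theta_i(t)$ be the maximizer at $u=U_i$. For this $u$, the $i$th observation has $b_u=0$, $\W_u=\W_i$ and $\phi_u=\phi_i:=(\X_i^T,0,\dots,0)^T$. Therefore
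$$\hat Q_n(\bb_0+t/\sqrt{p_n})=\sum_{i=1}^nL_i(\Delta_i),\qquad \Delta_i=\W_i^Tt+\phi_i^T\theta_i ,$$
where $|\Delta_i|<s_0$ and $\Delta_i=O(\rho_i)$. This function is continuously differentiable in $t$, and its $i$th summand has gradient
$$L_i'(\Delta_i)\W_i+L_i'(\Delta_i)\dot\theta_i^T\phi_i=(\varepsilon_i-w_i\Delta_i)\W_i+\varepsilon_i\dot\theta_i^T\phi_i+O(M_i\rho_i^2).$$
Insert the expansions of Lemma \ref{l2}, average over $i$, and use (\ref{rho}). Uniformly in $\|t\|\le\delta$,
\begin{align*}
\frac{\nabla\hat Q_n(\bb)}{n\sqrt{p_n}}
&=\frac1n\sum_i\varepsilon_i\W_i-E(w\W\W^T)\,t\\
&\quad-\frac1n\sum_iw_i\W_i\phi_i^T\,S_{U_i}\zeta_1+\frac1n\sum_i\big(\varepsilon_i\phi_i^T\,S_{U_i}\zeta_2\big)^T\\
&\quad+\Big(\frac1n\sum_iN_i\Big)t+O_P(\delta^2),
\end{align*}
where the matrix $N_i$ is defined by
$$N_it=\{E(w\W\W^T)-w_i\W_i\W_i^T\}t+\varepsilon_iJ_{U_i}[0,t]^T\phi_i .$$
The two averages in the second line are free of $t$. By (\ref{orth}), Lemma \ref{l1}(ii) applies to them with $\xi_i=w_i\W_i\phi_i^T$ and $\xi_i=\varepsilon_i\phi_i^T$, so both are $O_P(\delta^2)$. The $N_i$ are independent and centered, with $\|N_i\|\le CM_i$. Their average is $O_P(n^{-1/2})=O_P(\delta)$, so the third line is $O_P(\delta^2)$ uniformly in $t$. Multiplying by $\sqrt{p_n}$ and using (\ref{info}) gives (\ref{main}). $\square$

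\pf{Theorem \ref{t1}} The range of $a$ allows $\delta=n^{-1/4}$ in Theorem \ref{t4}. Put $\gamma_n=\sqrt{p_n/n}$. Since $E\|\Phi_n\|^2=\mathrm{tr}(I_n)/n=O(\gamma_n^2)$, we have
$$n^{-1}\nabla\hat Q_n(\bb)=-I_n(\bb-\bb_0)+O_P(\gamma_n)\quad\text{uniformly on }\mathcal B .$$
Let $\hat\bb$ maximize $\hat Q_n$ over $\mathcal B$, or over its intersection with the given subspace, and put $v=\hat\bb-\bb_0$. Moving from $\hat\bb$ toward $\bb_0$ cannot increase $\hat Q_n$, so by (B)
$$0\le n^{-1}v^T\nabla\hat Q_n(\hat\bb)\le-c\|v\|^2+O_P(\gamma_n)\|v\|.$$
Thus $\|v\|=O_P(\gamma_n)$. The ratio of $\gamma_n$ to the radius of $\mathcal B$ is $(p_n^4/n)^{1/4}\to0$. Hence, with probability tending to one, $\hat\bb$ is interior to $\mathcal B$ and is a local maximizer. $\square$

\pf{Theorem \ref{t2}} The range of $a$ now allows $\delta=n^{-3/10}$. Since $p_n=o(n^{1/5})$, we have $\gamma_n=o(\delta/\sqrt{p_n})$ and $\sqrt{p_n}\,\delta^2=o(n^{-1/2})$. So $\hat\bb$ is a stationary point inside $\mathcal B$ with probability tending to one, and (\ref{main}) and (B) give
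\begin{equation}\label{fisher}
\sqrt n\,I_n^{1/2}(\hat\bb-\bb_0)=\eta_n+o_P(1),\qquad \eta_n=\sqrt n\,I_n^{-1/2}\Phi_n .
\end{equation}
The vector $A_n\eta_n$ is the sum of the independent centered terms $n^{-1/2}A_nI_n^{-1/2}\nabla Q_{ni}(\bb_0)$, and has covariance $A_nA_n^T\to G$. As $\|A_n\|=O(1)$, Condition (B) shows that the fourth moments of the norms of these terms add up to $O(p_n^2/n)\to0$. Lyapunov's theorem gives $A_n\eta_n\dcv N(0,G)$. $\square$

\pf{Theorem \ref{t3}} Keep $\delta=n^{-3/10}$ and use the coordinate $x=\sqrt n\,I_n^{1/2}(\bb-\bb_0)$. By (\ref{main}), the gradient of $\hat Q_n$ in $x$ is $\eta_n-x+o_P(1)$, uniformly on $\mathcal B$. Under $H_0$ the constraint $A_n\bb=0$ can be written as $B_nx=0$, where $B_n$ is nonrandom and has $l$ orthonormal rows. The first order conditions for the two maximizers give
$$\hat x=\eta_n+o_P(1),\qquad \tilde x=\eta_n-B_n^TB_n\eta_n+o_P(1).$$
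The preceding proof shows that $B_n\eta_n$ converges to the standard normal law on $\mathbb R^l$. Hence $v=\hat x-\tilde x$ satisfies $\|v\|^2\dcv\chi^2_l$. At $\hat x-sv$ the gradient is $sv+o_P(1)$, uniformly in $0\le s\le1$. Integrating along this segment,
$$T_n=2\int_0^1v^T\{sv+o_P(1)\}\,ds=\|v\|^2+o_P(1)\dcv\chi^2_l.\qquad\square$$

\begin{thebibliography}{99}
\bibitem{AS} Andresen, A. and Spokoiny, V. (2014). Critical dimension in profile semiparametric estimation. {\em Electron. J. Statist.} {\bf 8}, 3077--3125. arXiv:1303.4640.

\bibitem{FH} Fan, J. and Huang, T. (2005). Profile likelihood inferences on semiparametric varying-coefficient partially linear models. {\em Bernoulli} {\bf 11}, 1031--1057.

\bibitem{Kuc} Kuchibhotla, A. K. (2018). Deterministic inequalities for smooth M-estimators. arXiv:1809.05172.

\bibitem{LF} Lam, C. and Fan, J. (2008). Profile-kernel likelihood inference with diverging number of parameters. {\em Ann. Statist.} {\bf 36}, 2232--2260. Numbering and wording refer to arXiv:math/0701004.

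\bibitem{NM} Newey, W. K. and McFadden, D. (1994). Large sample estimation and hypothesis testing. In {\em Handbook of Econometrics} {\bf IV}, 2111--2245. North-Holland, Amsterdam.

\bibitem{Rob} Robinson, P. M. (1988). Root-$N$-consistent semiparametric regression. {\em Econometrica} {\bf 56}, 931--954.

\bibitem{RF} Rothe, C. and Firpo, S. (2013). Semiparametric estimation and inference using doubly robust moment conditions. IZA Discussion Paper 7564.

\bibitem{SS} Severini, T. A. and Staniswalis, J. G. (1994). Quasi-likelihood estimation in semiparametric models. {\em J. Amer. Statist. Assoc.} {\bf 89}, 501--511.

\bibitem{SW} Severini, T. A. and Wong, W. H. (1992). Profile likelihood and conditionally parametric models. {\em Ann. Statist.} {\bf 20}, 1768--1802.

\bibitem{Spe} Speckman, P. (1988). Kernel smoothing in partial linear models. {\em J. Roy. Statist. Soc. Ser. B} {\bf 50}, 413--436.

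\bibitem{VKC} Van Keilegom, I. and Carroll, R. J. (2007). Backfitting versus profiling in general criterion functions. {\em Statist. Sinica} {\bf 17}, 797--816.
\end{thebibliography}

\end{document}
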